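\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}

\title[$L^2$ Stability of Shocks from $L^1$ Contraction]{$L^2$ Stability of Scalar Shocks from $L^1$ Contraction and the Hopf--Lax Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Leger's theorem on scalar conservation laws with strictly convex flux: the relative entropy between a bounded entropy solution and a suitably shifted shock never exceeds its initial value. The Hopf--Lax formula splits the solution, along a Lipschitz curve, into two auxiliary entropy solutions. With the shock placed on this curve, the estimate is a superposition of Kru\v{z}kov's $L^1$ inequalities against constant states. The proof uses no traces, no differential inclusions and no entropy fluxes.
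\end{abstract}

\maketitle

\noindent Keywords: conservation laws; shocks; $L^2$ stability; relative entropy; Hopf--Lax formula.

\medskip
\noindent AMS Subject Classification: 35L65, 35L67, 35B35.

\section{Introduction}\label{intro}

By the work of Kru\v{z}kov \cite{Kruzkov}, the $L^1$ distance between two bounded entropy solutions of
\begin{equation}\label{cl}
\partial_t U + \partial_x A(U) = 0, \qquad U(x,0) = U^0(x),
\end{equation}
cannot grow in time. When $A$ is convex, one of the two may be taken to be the shock $\phi(x-\sigma t)$, where $C_L > C_R$ and
\begin{equation}\label{shock}
\phi(x) =
\begin{cases}
C_L, & x<0,\\
C_R, & x>0,
\end{cases}
\qquad \sigma = \frac{A(C_L)-A(C_R)}{C_L-C_R}.
\end{equation}
In $L^2$, the relative entropy method of Dafermos \cite{Dafermos79} and DiPerna \cite{DiPerna} gives stability of Lipschitz solutions, but the corresponding estimate fails for shocks. A perturbation of height $\varepsilon$ on a unit interval moves the shock by a distance of order $\varepsilon$, and this costs order $\sqrt{\varepsilon}$ in $L^2$. Following a proposal of Vasseur \cite{Vasseur}, Leger \cite{Leger} showed that this displacement is the only obstruction. The purpose of this note is to give a simpler proof of his result.

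\begin{theorem}[Leger]\label{main}
Let $A$ be smooth with $A''>0$, and let $\phi$ and $\sigma$ be as in \eqref{shock}, with $C_L>C_R$. Let $U$ be the entropy solution of \eqref{cl}, where $U^0 \in L^\infty(\R)$ and $U^0-\phi \in L^2(\R)$. Then there is a Lipschitz function $\overline{x}:[0,\infty)\to\R$ such that, for every $t\geq 0$,
\begin{equation}\label{l2}
\| U(\cdot,t) - \phi(\cdot - \sigma t - \overline{x}(t)) \|_{L^2(\R)} \leq \| U^0 - \phi \|_{L^2(\R)}
\end{equation}
and
\begin{equation}\label{shift}
|\overline{x}(t)| \leq \lambda \, \| U^0 - \phi \|_{L^2(\R)} \sqrt{t},
\end{equation}
where $\lambda>0$ depends only on $\|U^0\|_{L^\infty}$, $\phi$ and $A$.
\end{theorem}

Leger also proves a version for every strictly convex entropy. We obtain it as Theorem \ref{general}, with one shift and one constant $\lambda$ for all entropies.

The proof in \cite{Leger} constructs two curves by solving differential inclusions, and most of the work goes into showing that they stay ordered. Serre and Vasseur \cite{SV} recovered the estimate from a construction of shifts for systems, which Krupa and Vasseur \cite{KV1} streamlined in the scalar case. The shortest route known to us is the later observation of Krupa and Vasseur \cite{KV2} that a generalized characteristic of $U$, in the sense of \cite{Dafermos77}, can serve as the shift; see also Contreras Hip and Lamy \cite{CL} for solutions of finite entropy production. All these arguments differentiate the relative entropy in time. They therefore need strong traces of $U$ on Lipschitz curves, a solution of a differential equation with discontinuous right-hand side, an entropy balance on moving half-lines, and an inequality for the resulting boundary terms.

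None of these four steps appears below. We use two textbook facts, Kru\v{z}kov's inequality and the Hopf--Lax formula \cite{Hopf, Lax}, and the idea is as follows. Let $U_L$ be the solution whose initial value is $U^0$ on the left of the origin and a large positive constant on the right. Let $U_R$ start from $U^0$ on the right and a large negative constant on the left. The primitive of $U$ is the minimum of the primitives of $U_L$ and $U_R$. Hence $U=U_L$ to the left of the point $X(t)$ where these primitives cross, and $U=U_R$ to the right of it. An integral of $U$ over a moving half-line can then be bounded by an integral of $U_L$ or $U_R$ over the whole line, to which Kru\v{z}kov's inequality applies directly.

The ingredients have precedents. Solutions glued along a curve from two simpler ones are used in the large-time theory of shocks, for instance by Xin, Yuan and Yuan \cite{XYY}. Ding, Yuan and Yuan \cite{DYY}, building on earlier work of the last two authors, locate a shock at the crossing point of two Hamilton--Jacobi potentials; they use different auxiliary data and study asymptotics in $L^\infty$. The decomposition of a convex entropy into Kru\v{z}kov entropies is classical and underlies the kinetic formulation \cite{LPT}. Adimurthi, Ghoshal and Veerappa Gowda \cite{AGG} extended Leger's estimate to $L^p$ norms. We have not been able to compare their proof with ours, and we claim no priority for the use of the explicit formula in this problem. Our contribution is the choice of $U_L$ and $U_R$ and the reduction of \eqref{l2} to $L^1$ contraction that it permits. The final deduction of \eqref{shift} from \eqref{l2} follows \cite{Leger}.

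Section \ref{prelim} states the two classical facts and decomposes the relative entropy into levels. Section \ref{technique} contains the splitting and the proof of the theorem.

\section{Level Set Estimates}\label{prelim}

From now on $A$, $\phi$ and $U^0$ are as in Theorem \ref{main}. We write $r_+=\max\{r,0\}$ and set
\[
M = 1+\max\{\|U^0\|_{L^\infty}, |C_L|, |C_R|\}, \qquad S = \max_{[-M,M]} |A'| .
\]
All initial data below take values in $[-M,M]$.

The first fact we quote is Kru\v{z}kov's theorem (\cite{Kruzkov}; see \cite[Section 6.2]{DafermosBook} for this form). Such data generate unique entropy solutions, which take values in $[-M,M]$ and are continuous from $[0,\infty)$ into $L^1_{loc}(\R)$. Any two of them satisfy
\begin{equation}\label{kruzkov}
\int_{-R}^{R} (u(x,t)-v(x,t))_+ \,dx \leq \int_{-R-St}^{R+St} (u^0(x)-v^0(x))_+ \,dx
\end{equation}
for all $R>0$ and $t\geq0$. In particular, ordered data give ordered solutions. Taking one solution to be a constant $k\in[-M,M]$ and letting $R\to\infty$, we get
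\begin{equation}\label{levels}
\begin{aligned}
\int_\R (u(x,t)-k)_+ \,dx &\leq \int_\R (u^0(x)-k)_+ \,dx,\\
\int_\R (k-u(x,t))_+ \,dx &\leq \int_\R (k-u^0(x))_+ \,dx,
\end{aligned}
\end{equation}
where the integrals may be infinite.

The relative entropy $\eta(u \mid c)=\eta(u)-\eta(c)-\eta'(c)(u-c)$ of a function $\eta \in C^2(\R)$ is built from the same integrands. Indeed, put
\[
d_k(u,c) =
\begin{cases}
(u-k)_+, & k\geq c,\\
(k-u)_+, & k<c.
\end{cases}
\]
For $u,c\in[-M,M]$, Taylor's formula reads
\begin{equation}\label{taylor}
\eta(u \mid c) = \int_c^u \eta''(k)(u-k)\,dk = \int_{-M}^M \eta''(k)\, d_k(u,c)\,dk .
\end{equation}

\subsection{The Hopf--Lax Potential}
Our solutions see only the values of $A$ on $[-M,M]$, so we may alter $A$ outside this interval and assume $\inf_\R A''>0$. Let $A^*$ be its Legendre transform. The \emph{potential} of an entropy solution $u$ with data $u^0$ is the function $w$ given by $w(x,0)=\int_0^x u^0(y)\,dy$ and
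\begin{equation}\label{hopflax}
w(x,t) = \min_{y\in\R} \Big\{ w(y,0) + t A^*\Big(\frac{x-y}{t}\Big) \Big\}, \qquad t>0 .
\end{equation}
The second fact we quote is the theorem of Hopf and Lax (\cite{Hopf, Lax}; see \cite[Sections 3.3 and 3.4]{Evans} and \cite[Section 11.4]{DafermosBook}). The potential is Lipschitz on $\R\times[0,\infty)$, and
\begin{equation}\label{potential}
\partial_x w = u, \qquad \partial_t w = -A(u)
\end{equation}
almost everywhere. The first identity holds for almost every $x$ at each fixed $t\geq0$.

\section{A Splitting Technique for Shocks}\label{technique}

We prove the following statement, which contains both Theorem 1.1 and Theorem 3.1 of \cite{Leger}.

\begin{theorem}\label{general}
Under the hypotheses of Theorem \ref{main}, there is a Lipschitz function $\overline{x}:[0,\infty)\to\R$ such that
\begin{equation}\label{relative}
\int_\R \eta\big(U(x,t) \mid \phi(x-\sigma t-\overline{x}(t))\big)\,dx \leq \int_\R \eta\big(U^0(x) \mid \phi(x)\big)\,dx < \infty
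\end{equation}
for every $t\geq0$ and every convex $\eta\in C^2(\R)$. This function satisfies \eqref{shift} with $\lambda = (2+\sqrt2)\sqrt{S}/(C_L-C_R)$.
\end{theorem}

Let $U_L$ and $U_R$ be the entropy solutions with initial data
\[
U_L^0(x) =
\begin{cases}
U^0(x), & x<0,\\
M, & x>0,
\end{cases}
\qquad
U_R^0(x) =
\begin{cases}
-M, & x<0,\\
U^0(x), & x>0.
\end{cases}
\]

\begin{lemma}\label{split}
There is an $S$-Lipschitz function $X:[0,\infty)\to\R$ with $X(0)=0$ such that, for every $t\geq0$,
\[
U(\cdot,t)=U_L(\cdot,t) \ \text{ a.e. on } (-\infty,X(t)), \qquad U(\cdot,t)=U_R(\cdot,t) \ \text{ a.e. on } (X(t),\infty).
\]
\end{lemma}

\begin{proof}
Let $W$, $W_L$, $W_R$ be the potentials of $U$, $U_L$, $U_R$, and set $D=W_L-W_R$. At $t=0$ we have $W=W_L<W_R=M|x|$ for $x<0$, and $W=W_R<W_L=M|x|$ for $x>0$. Thus $D(x,0)$ has the sign of $x$, and $W=\min\{W_L,W_R\}$ initially. Exchanging two minima in \eqref{hopflax} gives
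\begin{equation}\label{min}
W=\min\{W_L,W_R\} \quad \text{on } \R\times[0,\infty).
\end{equation}

Since $U_L^0\geq U_R^0$, we have $U_L\geq U_R$. By \eqref{potential},
\[
|\partial_t D| = |A(U_L)-A(U_R)| \leq S\,(U_L-U_R) = S\,\partial_x D \quad \text{a.e.}
\]
So the Lipschitz function $D$ has an a.e.\ nonnegative derivative in each direction $(h,\tau)$ with $h\geq S|\tau|$, and therefore
\begin{equation}\label{cone}
D(x,s)\leq D(y,t) \quad \text{whenever } y-x\geq S|t-s| .
\end{equation}
In particular $D(\cdot,t)$ is nondecreasing, $D(-St,t)\leq D(0,0)=0$, and $D(x,t)\geq D(x-St,0)>0$ for $x>St$. Hence
\[
X(t)=\max\{x\in\R : D(x,t)\leq0\}
\]
is well defined and $X(0)=0$. By \eqref{cone} again, $D(X(t)-S|t-s|,s)\leq0$, which means that $X(s)\geq X(t)-S|t-s|$. As $s$ and $t$ are arbitrary, $X$ is $S$-Lipschitz.

Finally, \eqref{min} shows that $W(\cdot,t)$ equals $W_L(\cdot,t)$ to the left of $X(t)$ and $W_R(\cdot,t)$ to the right. Differentiating in $x$ proves the lemma.
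\end{proof}

With the shock placed at $X(t)$, the stability estimate holds separately at each level $k$.

\begin{proposition}\label{onelevel}
For every $k\in[-M,M]$ and $t\geq0$,
\begin{equation}\label{level}
\int_\R d_k\big(U(x,t),\phi(x-X(t))\big)\,dx \leq \int_\R d_k\big(U^0(x),\phi(x)\big)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
If $k\geq C_L$, then $d_k(u,C_L)=d_k(u,C_R)=(u-k)_+$. If $k<C_R$, then $d_k(u,C_L)=d_k(u,C_R)=(k-u)_+$. In both cases the position of the shock plays no role, and \eqref{level} is \eqref{levels} for $U$.

If $C_R\leq k<C_L$, then $d_k(u,C_L)=(k-u)_+$ and $d_k(u,C_R)=(u-k)_+$. We use Lemma \ref{split}, then \eqref{levels} for $U_L$ and $U_R$, and then $|k|\leq M$:
\begin{align*}
\int_{-\infty}^{X(t)} (k-U)_+\,dx &\leq \int_\R (k-U_L)_+\,dx \leq \int_\R (k-U_L^0)_+\,dx = \int_{-\infty}^0 (k-U^0)_+\,dx,\\
\int_{X(t)}^{\infty} (U-k)_+\,dx &\leq \int_\R (U_R-k)_+\,dx \leq \int_\R (U_R^0-k)_+\,dx = \int_0^{\infty} (U^0-k)_+\,dx .
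\end{align*}
Here $U$, $U_L$ and $U_R$ are evaluated at time $t$. The sum of the two lines is \eqref{level}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Let $\overline{x}(t)=X(t)-\sigma t$, a Lipschitz function. Multiply \eqref{level} by $\eta''(k)\geq0$ and integrate over $k\in[-M,M]$. By \eqref{taylor} and Tonelli's theorem, the result is the first inequality in \eqref{relative}. Its right-hand side is at most $\frac12 \max_{[-M,M]}\eta''\cdot\|U^0-\phi\|_{L^2}^2$, which is finite. The choice $\eta(u)=u^2$ gives \eqref{l2}.

It remains to bound the shift. Both $X(t)$ and $\sigma t$ lie in $[-St,St]$, and $\phi(x-\sigma t)$ is an entropy solution. Applying the triangle inequality and \eqref{kruzkov} (in both orders), and then the Cauchy--Schwarz inequality and \eqref{l2}, we find
\begin{align*}
(C_L-C_R)\,|\overline{x}(t)| &= \int_{-St}^{St} |\phi(x-X(t))-\phi(x-\sigma t)|\,dx\\
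&\leq \int_{-St}^{St} |\phi(x-X(t))-U(x,t)|\,dx + \int_{-2St}^{2St} |U^0(x)-\phi(x)|\,dx\\
&\leq \big(\sqrt{2St}+\sqrt{4St}\,\big)\,\|U^0-\phi\|_{L^2(\R)} .
\end{align*}
This is \eqref{shift} with the stated $\lambda$.
\end{proof}

\begin{remark}
The point $X(t)$ is the largest $x$ for which the minimum defining $W(x,t)$ is attained at some $y\leq0$. This is the variational description of a forward characteristic from the origin, so our shift is of the kind used in \cite{KV2}, although we never need an equation for it.

The argument relies on the full family of Kru\v{z}kov entropies and on the Hamilton--Jacobi equation, both of which are available in the setting of Theorem \ref{main}. It does not replace the methods of \cite{Leger, SV, KV1, KV2, CL} for systems or for solutions that satisfy weaker entropy conditions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGG}
Adimurthi, S.~S. Ghoshal, and G.~D. Veerappa Gowda.
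\newblock $L^p$ stability for entropy solutions of scalar conservation laws with strict convex flux.
\newblock {\em J. Differential Equations}, 256:3395--3416, 2014.

\bibitem{CL}
A.~A. Contreras Hip and X.~Lamy.
\newblock On the $L^2$ stability of shock waves for finite-entropy solutions of Burgers.
\newblock arXiv:2011.03710, 2020.

\bibitem{Dafermos77}
C.~M. Dafermos.
\newblock Generalized characteristics and the structure of solutions of hyperbolic conservation laws.
\newblock {\em Indiana Univ. Math. J.}, 26:1097--1119, 1977.

\bibitem{Dafermos79}
C.~M. Dafermos.
\newblock The second law of thermodynamics and stability.
\newblock {\em Arch. Rational Mech. Anal.}, 70:167--179, 1979.

\bibitem{DafermosBook}
C.~M. Dafermos.
\newblock {\em Hyperbolic Conservation Laws in Continuum Physics}.
\newblock Springer, fourth edition, 2016.

\bibitem{DYY}
Z.~Ding, Q.~Yuan, and Y.~Yuan.
\newblock Global stability of scalar shocks: a sharp criterion, estimates uniform in viscosity, and shock shifts.
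\newblock arXiv:2612.36475, 2026.

\bibitem{DiPerna}
R.~J. DiPerna.
\newblock Uniqueness of solutions to hyperbolic conservation laws.
\newblock {\em Indiana Univ. Math. J.}, 28:137--188, 1979.

\bibitem{Evans}
L.~C. Evans.
\newblock {\em Partial Differential Equations}.
\newblock American Mathematical Society, second edition, 2010.

\bibitem{Hopf}
E.~Hopf.
\newblock The partial differential equation $u_t+uu_x=\mu u_{xx}$.
\newblock {\em Comm. Pure Appl. Math.}, 3:201--230, 1950.

\bibitem{KV1}
S.~G. Krupa and A.~F. Vasseur.
\newblock On uniqueness of solutions to conservation laws verifying a single entropy condition.
\newblock arXiv:1709.05610, 2017.

\bibitem{KV2}
S.~G. Krupa and A.~F. Vasseur.
\newblock Stability and uniqueness for piecewise smooth solutions to Burgers--Hilbert among a large class of solutions.
\newblock arXiv:1904.09468, 2019.

\bibitem{Kruzkov}
S.~N. Kru\v{z}kov.
\newblock First order quasilinear equations with several independent variables.
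\newblock {\em Mat. Sb. (N.S.)}, 81(123):228--255, 1970.

\bibitem{Lax}
P.~D. Lax.
\newblock Hyperbolic systems of conservation laws II.
\newblock {\em Comm. Pure Appl. Math.}, 10:537--566, 1957.

\bibitem{Leger}
N.~Leger.
\newblock $L^2$ stability estimates for shock solutions of scalar conservation laws using the relative entropy method.
\newblock {\em Arch. Ration. Mech. Anal.}, 199:761--778, 2011. arXiv:0911.3940.

\bibitem{LPT}
P.-L. Lions, B.~Perthame, and E.~Tadmor.
\newblock A kinetic formulation of multidimensional scalar conservation laws and related equations.
\newblock {\em J. Amer. Math. Soc.}, 7:169--191, 1994.

\bibitem{SV}
D.~Serre and A.~F. Vasseur.
\newblock $L^2$-type contraction for systems of conservation laws.
\newblock {\em J. \'Ec. polytech. Math.}, 1:1--28, 2014.

\bibitem{Vasseur}
A.~F. Vasseur.
\newblock Recent results on hydrodynamic limits.
\newblock In {\em Handbook of Differential Equations: Evolutionary Equations, Vol. IV}, pages 323--376. Elsevier, 2008.

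\bibitem{XYY}
Z.~Xin, Q.~Yuan, and Y.~Yuan.
\newblock Asymptotic stability of shock waves and rarefaction waves under periodic perturbations for 1-D convex scalar conservation laws.
\newblock {\em SIAM J. Math. Anal.}, 51:2971--2994, 2019.

\end{thebibliography}

\end{document}
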